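\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Low Aviles--Giga energy on arbitrary open sets]{Functions of low Aviles--Giga energy on arbitrary planar open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorent proved that if $u$ is clamped on the boundary of a convex domain $\Omega$ of diameter $2$, then $\Omega$ differs from a unit disc, and $\na u$ from a vortex, by at most $CI_\ep(u)^{1/512}$, where $I_\ep$ is the Aviles--Giga energy. We remove the hypotheses on the domain and on the normal derivative, and obtain the optimal rate.

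For every bounded open $\Omega\subset\R^2$, every $\ep>0$ and every $u$ vanishing on $\partial\Omega$, the set $\Omega$ is close to a finite union of discs and $u$ is close to a cone over each of them. The total error is linear in $I_\ep(u)$, with an absolute constant. If $\Omega$ has no narrow necks, for instance if it is a John domain, one disc suffices. In Lorent's setting the optimal exponents are $2/3$ for the distance to a unit disc and $1$ for the gradient.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the functional
\begin{equation}\label{AG}
I_\ep(u)=\frac12\int_\Omega \ep^{-1}\big(1-|\na u|^2\big)^2+\ep|\na^2u|^2\,dz ,
\end{equation}
which goes back to Aviles and Giga \cite{AG} in the study of smectics and to Ortiz and Gioia \cite{OG} in the study of blisters. For a bounded open set $\Omega\subset\R^2$ put
\[
\Lambda_0(\Omega)=\{u\in W^{2,2}(\Omega)\cap C(\overline\Omega):u=0\text{ on }\partial\Omega\}.
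\]
When $\Omega$ is Lipschitz with inward unit normal $\eta$, let $\Lambda(\Omega)$ be the set of $u\in\Lambda_0(\Omega)$ whose trace satisfies $\na u\cdot\eta=1$, and hence $\na u=\eta$, on $\partial\Omega$. We write $\omega_x(z)=\frac{z-x}{|z-x|}$.

For small $\ep$ the energy favours solutions of $|\na u|=1$. A fold has a positive cost per unit length, whereas the vertex of a cone costs only about $\ep\log\frac1\ep$. Jabin, Otto and Perthame \cite{JOP} showed that the only smooth bounded simply connected domain on which the energy can tend to zero is a disc, and that the limit is then a cone. Lorent \cite[Theorem 1]{L1} made this quantitative. If $\Omega$ is convex with diameter $2$ and $u\in\Lambda(\Omega)$ has small energy, then for some $x\in\Omega$
\begin{equation}\label{lorent}
|\Omega\triangle B_1(x)|+\int_\Omega|\na u+\omega_x|^2\,dz\le CI_\ep(u)^\gamma,\qquad\gamma=\tfrac1{512}.
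\end{equation}
In \cite{L2} he improved the exponent for minimisers on the disc, with no condition on the normal derivative.

The closest earlier work is that of Lamy and Marconi \cite{LM}. They consider simply connected $C^{1,1}$ domains in the limit $\ep\to0$, with constants depending on the curvature. If $E$ is the limiting energy, they prove the sharp bound $\int_{\partial\Omega}|\eta+\omega_x|^2\le CE$. They also show that $\partial\Omega$ is within $CE^{1/2}$ of a circle and that $\int_\Omega|\na u\pm\omega_x|^4\le CE^{2/3}$. They point out that without convexity the constant cannot be absolute, because two slightly overlapping discs carry very little energy.

Our main theorem says that the presence of several discs is the only obstruction.

\begin{theorem}\label{T1}
There is an absolute constant $C$ with the following property. Let $\Omega\subset\R^2$ be a bounded open set with inradius $R$, let $\ep>0$ and let $u\in\Lambda_0(\Omega)$. Then there are points $x_1,\dots,x_N\in\Omega$, $N\ge0$, and pairwise disjoint open sets $D_1,\dots,D_N\subset\Omega$ such that, with
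\[
r_j=|u(x_j)|,\qquad\sigma_j=\sgn u(x_j),\qquad B_j=B_{r_j}(x_j),
\]
we have $r_j\ge\ep$, $B_{r_j/2}(x_j)\subset D_j\subset B_{Cr_j}(x_j)$,
\begin{multline}\label{main1}
\sum_{j=1}^N\bigg(\frac{|D_j\triangle B_j|}{r_j}+\big|\Per(D_j)-2\pi r_j\big|\\
+\int_{D_j}\frac{|\na u+\sigma_j\omega_{x_j}|^2}{|z-x_j|}\,dz+\ep\log\frac{2r_j}{\ep}\bigg)\le CI_\ep(u),
\end{multline}
and
\begin{equation}\label{main2}
\Big|\Omega\setminus\bigcup_{j=1}^ND_j\Big|\le C(R+\ep)I_\ep(u).
\end{equation}
If moreover $\Omega$ is Lipschitz and $u\in\Lambda(\Omega)$, then
\begin{equation}\label{main3}
\Big|H^1(\partial\Omega)-2\pi\sum_{j=1}^N\sigma_jr_j\Big|\le CI_\ep(u).
\end{equation}
\end{theorem}

The estimates are scale invariant. Nothing is assumed about the regularity or the topology of $\Omega$, and the constant does not depend on the number of discs or on the ratios of their radii.

Given $\kappa\in(0,1]$, call $\Omega$ \emph{$\kappa$-connected} if, for every $r>0$, any two points of $\Omega$ at distance at least $r$ from $\partial\Omega$ are joined by a path staying at distance at least $\kappa r$ from $\partial\Omega$. Convex domains are $1$-connected. A John domain with constant $L$ is $\frac1{L+1}$-connected: after arclength $\ell$, a John curve from such a point is at distance at least $\max\{r-\ell,\ell/L\}$ from the boundary.

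\begin{corollary}\label{C1}
In Theorem \ref{T1} suppose that $\Omega$ is $\kappa$-connected. Then there are $x\in\Omega$, $r>0$ and $\sigma\in\{1,-1\}$ such that
\[
|\Omega\triangle B_r(x)|+\int_\Omega|\na u+\sigma\omega_x|^2\,dz\le C(\kappa)(R+\ep)I_\ep(u).
\]
\end{corollary}

\begin{corollary}\label{C2}
Let $\Omega$ be a convex domain of diameter $2$, let $\ep>0$ and let $u\in\Lambda(\Omega)$. Then there are $x\in\Omega$ and $r>0$ such that, with $C$ absolute,
\[
|\Omega\triangle B_r(x)|+\int_\Omega|\na u+\omega_x|^2\,dz\le CI_\ep(u),\qquad|\Omega\triangle B_1(x)|\le CI_\ep(u)^{2/3}.
\]
Moreover \eqref{lorent} holds with $\gamma=\frac23$.
\end{corollary}

The next proposition shows that none of these exponents can be raised, and that any number of discs can occur in Theorem \ref{T1} even for connected $\Omega$.

\begin{proposition}\label{P1}
{\rm(a)} For every small $\vartheta>0$ there are a convex $C^{1,1}$ domain $\Omega$ of diameter $2$, a number $\ep>0$ and $u\in\Lambda(\Omega)$ with $I_\ep(u)\le C\vartheta^3$ such that, for all $x\in\Omega$ and $r>0$,
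\[
|\Omega\triangle B_r(x)|\ge c\vartheta^3,\qquad\int_\Omega|\na u\pm\omega_x|^2\,dz\ge c\vartheta^3,\qquad|\Omega\triangle B_1(x)|\ge c\vartheta^2 .
\]
{\rm(b)} Take finitely many discs $B_{r_j}(x_j)$ with disjoint closures, and signs $\sigma_j$. For small $\ep$ there are connected open sets $\Omega_\ep$ and $u_\ep\in\Lambda_0(\Omega_\ep)$ such that $I_\ep(u_\ep)\le C\sum_j\ep\log(2r_j/\ep)$ and $u_\ep\to\sum_j\sigma_j(r_j-|z-x_j|)_+$ uniformly.

Here $c,C>0$ are absolute.
\end{proposition}

Our constants come from a compactness argument and are not explicit. The results of \cite{LM} also cover micromagnetic energies, which we do not treat.

\medskip
\noindent{\bf Plan of paper.} Section \ref{S2} outlines the argument. Theorem \ref{T1} is proved in Section \ref{S3}, the two corollaries in Sections \ref{S4} and \ref{S5}, and Proposition \ref{P1} in Section \ref{S6}.

\subsection{Background}

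Apart from textbook facts we use only the following statement. It combines the compactness theorem of \cite{ADM,DKMO} with the local description of zero-energy states in \cite[Theorem 1.3]{JOP}. The convergence is locally uniform because the gradients are locally bounded in $L^4$.

\begin{theorem}[\cite{ADM,DKMO,JOP}]\label{T2}
Let $D\subset\R^2$ be bounded, open and convex, let $\ep_n\to0$ and let $w_n\in W^{2,2}_{loc}(D)$. Suppose the energy $I_{\ep_n}(w_n)$ on each compact subset of $D$ tends to zero. After adding constants, a subsequence converges locally uniformly to a function $w$ with $|\na w|=1$ a.e. Either $\na w$ is locally Lipschitz in $D$, or $w(z)=c\pm|z-y|$ for some $y\in D$ and $c\in\R$.
\end{theorem}

In the first case $w$ is $1$-Lipschitz and grows at unit rate along its gradient lines, so these lines are segments with both ends on $\partial D$. In particular, if $w$ has a local maximum at $y\in D$, then $w(z)=w(y)-|z-y|$ on $D$.

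Several ideas in the proof come from earlier papers. Entropies for \eqref{AG} are due to Jin and Kohn \cite{JK} and to DeSimone, Kohn, M\"uller and Otto \cite{DKMO}. The latter combine them with the div--curl lemma, and a quantitative use of such products is in \cite{GL}. The multivalued entropy in \eqref{formal} below is the one used by Rivi\`ere and Serfaty \cite{RS} in micromagnetics, where there are no vortices. Lemma \ref{L2} is a De Giorgi iteration. For this method in conservation laws see \cite{S}, and for a related oscillation estimate see \cite{LM2}. Ascent along a regularised gradient is used in \cite{LLP}. The final integration along rays is taken from \cite{L1,L2}. Theorem \ref{T1} is analogous to the description of surfaces of almost constant mean curvature as unions of spheres in \cite{CM}.

\section{Sketch of the proof}\label{S2}

\subsection{Sketch of the proof of Theorem \ref{T1}}

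Suppose first that $u$ is smooth apart from finitely many cone points $x_j$, and that $\na u=(\cos\theta,\sin\theta)$. For any local choice of $\theta$,
\begin{equation}\label{formal}
\dv\big(\na u-\theta\,\na^\perp u\big)=0 .
\end{equation}
Since $\theta$ gains $2\pi$ around each $x_j$, integration gives $H^1(\partial\Omega)=2\pi\sum u(x_j)$. If there is one cone point, of height $r$, then $\Omega$ contains a disc of radius $r$ and has perimeter $2\pi r$, so it is that disc.

In general $\na u$ has many vortices of both signs and $\theta$ is not controlled. We therefore select a family of \emph{peaks} $x_j$, near which $u$ resembles a cone. We mollify $\na u$ at a scale $t$ comparable to the distance from the peaks and from $\{u=0\}$, obtaining a field $v$ with argument $\alpha$. In \eqref{formal} we replace $\theta$ by a periodic function of $\theta-\alpha$ that is linear near zero. Apart from terms bounded by the energy, errors arise only on the set $Z$ where $\na u$ is far from $v$ or $|v|$ is far from $1$. Small deviations produce no error, which is why no power is lost. A De Giorgi iteration bounds $\int_Z(\ep+t)^{-1}$ linearly by the energy.

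To separate the peaks, we lower the level $a$ until the component of $\{|u|>a\}$ containing $x_j$ meets a point with a definite amount of energy nearby. We show that components do not merge before this happens, and that the sum of the stopping levels is bounded by the energy. The perimeter identity is then applied to each component.

\subsection{Sketch of the proof of Corollaries \ref{C1} and \ref{C2}}

Without narrow necks, the boundary of every disc except the largest passes well inside $\Omega$. If there is little energy there, the cone continues beyond its disc and $|u|$ becomes convex. This is incompatible with Theorem \ref{T1}, so the smaller discs can be absorbed in the error. The exponent $\frac23$ appears because a circular cap of depth $h$ has area of order $h^{3/2}$.

\section{Proof of Theorem \ref{T1}}\label{S3}

We write $a\lesssim b$ if $a\le Cb$ with $C$ absolute, and $a\sim b$ if $a\lesssim b\lesssim a$. We put $p^\perp=(-p_2,p_1)$ and $p\wedge q=p^\perp\cdot q$.

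Replacing $u$ by $u(\ep\,\cdot)/\ep$, we assume in this section and the next that $\ep=1$. We may suppose that $E:=I_1(u)<\infty$. Extend $u$ by zero. By truncation, a continuous function on $\R^2$ that vanishes outside an open set $A\subset\Omega$ and lies in $W^{1,4}(A)$ belongs to $W^{1,4}_0(\Omega)$. This applies to $u$ and to the test functions built from $u$ below. Set
\[
m=\na u,\qquad H=\one_\Omega|\na^2u|,\qquad d(z)=\dist(z,\{u=0\})\le R .
\]
With $M$ the Hardy--Littlewood maximal operator, define
\[
g=\one_\Omega(1-|m|^2)^2+(MH)^2+\big(M[(|m|-2)_+^3]\big)^{4/3},\qquad G=2+g^{1/4},\qquad\mu=g\,dz .
\]
The maximal theorem gives $\mu(\R^2)\lesssim E$. For every $r>0$,
\begin{equation}\label{Gb}
|m|\le G\ \text{a.e.},\qquad\frac1{\pi r^2}\int_{B_r(z)}|m|^3\le G(z)^3,\qquad|u(z)|\lesssim d(z)G(z),
\end{equation}
the last by Morrey's inequality.

Fix $\chi\in C_c^\infty((\frac14,2))$ equal to $1$ on $[\frac12,\frac32]$. For a smooth $2\pi$-periodic function $f$ and $p=\rho n$, $n=(\cos\theta,\sin\theta)$, define
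\[
\Phi_f(p)=\chi(\rho)\Big[f'(\theta)\,n-\big(\rho f(\theta)+(\rho-1)f''(\theta)\big)n^\perp\Big].
\]

\begin{lemma}\label{L1}
$|\dv\Phi_f(m)|\lesssim\|f\|_{C^3}\,\big|1-|m|^2\big|\,|\na m|$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
Since $|D\Phi_f|\lesssim\|f\|_{C^3}$, only $\rho\in[\frac12,\frac32]$ matters. There write $\Phi_f=an+bn^\perp$. In the frame $(n,n^\perp)$ the diagonal entries of $D\Phi_f$ are
\[
a_\rho=0,\qquad\frac{a+b_\theta}\rho=\frac{1-\rho}\rho(f'+f''').
\]
The off-diagonal entries add up to $b_\rho+(a_\theta-b)/\rho=0$. As $\na m$ is symmetric, the lemma follows from the chain rule.
\end{proof}

\begin{lemma}\label{L2}
There is an absolute $\tau_0>0$ with the following property. Suppose $r\ge1$, $B_{4r}(x)\subset\Omega$, $\xi\in S^1$ and
\begin{equation}\label{flat}
|u(z)-u(x)-\xi\cdot(z-x)|\le\tau_0r\quad\text{for }z\in B_{4r}(x).
\end{equation}
Then $\big|B_r(x)\cap\{|m-\xi|>\frac18\}\big|\lesssim r\,\mu(B_{4r}(x))$.
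\end{lemma}

\begin{proof}
Put $\beta=\mu(B_{4r}(x))/r$. We may assume $\beta\le\tau_0^2$, since otherwise the claim is trivial. Rescale, rotate and subtract a constant, so that $|u-z_1|\le\tau_0$ on $B_4(0)$. As $r\ge1$,
\[
\int_{B_4(0)}(1-|m|^2)^2\le\beta,\qquad\int_{B_4(0)}\big|1-|m|^2\big||\na m|\le\beta .
\]
Thus $q=\min\{1,(1-|m|)^2\}$ satisfies $\|q\|_{L^2(B_4(0))}\lesssim\|q\|_{W^{1,1}(B_4(0))}\lesssim\beta$.

Let $\theta\in(-\pi,\pi]$ be the argument of $m$, with $\theta=\pi$ where $m=0$. For $k\ge0$ set
\[
\theta_k=\tfrac1{16}(1-2^{-k-1}),\qquad B^k=B_{1+2^{-k}}(0),\qquad y_k=|B^k\cap\{|\theta|>\theta_k\}| .
\]
Integrating $|m-e_1|^2=|m|^2-1+2\partial_1(z_1-u)$ against a cutoff gives $y_0\lesssim\sqrt\beta+\tau_0\le2\tau_0$.

\step1 If $P,Q\in W^{1,2}(\R^2;\R^2)$ are supported in $B^0$, then
\begin{equation}\label{dc}
\Big|\int P\wedge Q\Big|\lesssim\|\dv P\|_{L^1}\|Q\|_{L^3}+\|\dv Q\|_{L^1}\|P\|_{L^3}.
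\end{equation}
Indeed, let $P'=\frac{z}{2\pi|z|^2}*\dv P$ be the gradient part of $P$, and define $Q'$ likewise. The wedge product of two gradients in $L^2$ has integral zero, and so does that of two divergence free fields. Hence $\int P\wedge Q=\int P'\wedge Q+\int P\wedge Q'$. Since $\|P'\|_{L^{3/2}(B^0)}\lesssim\|\dv P\|_{L^1}$, and likewise for $Q'$, we get \eqref{dc}.

\step2 We derive a recursion for $y_k$. Choose a smooth periodic $b$ that vanishes on $[-\theta_k,\theta_k]$ and equals $1$ for $\theta_{k+1}\le|\theta|\le\pi$. Choose $\phi\in C_c^\infty(B^k)$ equal to $1$ on $B^{k+1}$. We can arrange $\|b\|_{C^3}+\|\phi\|_{C^1}\le C^{k+1}$. Put
\[
f_1=b\cos,\qquad f_2=b\sin,\qquad P=\phi\,\Phi_{f_1}(m),\qquad Q=\phi\,\Phi_{f_2}(m).
\]
The functions $P$, $Q$ and $\phi\,b(\theta)$ are bounded by $C^{k+1}$ and vanish outside $B^k\cap\{|\theta|>\theta_k\}$. By Lemma \ref{L1}, the divergences of $P$ and $Q$ have $L^1$ norm at most $C^{k+1}(\beta+y_k)$. On $S^1$ we have $\Phi_{f_1}\wedge\Phi_{f_2}=f_1f_2'-f_1'f_2=b^2$, so
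\[
|P\wedge Q-\phi^2b(\theta)^2|\le C^{k+1}q^{1/2}.
\]
By \eqref{dc} and H\"older's inequality,
\[
y_{k+1}\le\int\phi^2b(\theta)^2\le C^{k+1}\Big((\beta+y_k)y_k^{1/3}+\beta^{1/2}y_k^{3/4}\Big).
\]

\step3 If $y_k>\beta$ for every $k$, then $y_{k+1}\le C^{k+1}y_k^{5/4}$. For small $\tau_0$ this forces $y_k\to0$. So in every case $\inf_ky_k\le\beta$, and $|B_1(0)\cap\{|\theta|>\frac1{16}\}|\le\beta$. The subset of $B_1(0)$ where $||m|-1|>\frac1{16}$ also has measure $\lesssim\beta$. Outside these two sets $|m-e_1|\le\frac18$. Scaling back proves the lemma.
\end{proof}

Fix a radial probability density $\psi\in C_c^\infty(B_1(0))$. Decrease $\tau_0$ so that $\tau_0(1+\|\na\psi\|_{L^1})\le10^{-3}$, and put
\[
c_0=\tau_0/1000,\qquad\tau=c_0^2 .
\]
Call $x$ a \emph{peak} of height $r=|u(x)|$ if $r\ge1$, $d(x)\le2r$ and
\begin{equation}\label{peak}
|u(z)|\le r,\qquad\big||u(z)|-r+|z-x|\big|\le\tau r\qquad\text{whenever }|z-x|\le0.9\,r .
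\end{equation}
On this disc $u$ has no zeros. So the disc lies in $\Omega$, $u$ has constant sign on it, and $r\le2R$.

Choose a maximal family of peaks $(x_j)_{j\in\PP}$, with heights $r_j$, subject to
\begin{equation}\label{sep}
|x_j-x_l|>0.9\max\{r_j,r_l\}\quad\text{for }j\ne l .
\end{equation}
It is finite and may be empty. Put $\sigma_j=\sgn u(x_j)$, $\omega_j=\omega_{x_j}$, $V_j=B_{r_j/4}(x_j)$ and $V=\bigcup V_j$. The $V_j$ are disjoint. Let $\rho_j$ be the least $\rho\ge0$ such that
\begin{equation}\label{core}
\big||u(z)|-r_j+|z-x_j|\big|\le100\tau\max\{\rho,|z-x_j|\}\quad\text{whenever }|z-x_j|\le0.9\,r_j .
\end{equation}
By \eqref{peak}, $\rho_j\le r_j/100$.

\begin{lemma}\label{L3}
{\rm(a)} For every peak $x$ there is $j\in\PP$ with $|u(x)|=r_j$ and $|x-x_j|\le3\tau r_j$.

{\rm(b)} For $j\in\PP$ we have $\rho_j>0$ and $1+\rho_j+\log r_j\lesssim\mu(V_j)$. In particular $\#\PP\lesssim E$.
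\end{lemma}

\begin{proof}
(a) Let $x,x'$ be peaks of heights $r\ge r'$ with $|x-x'|\le0.9r$. Then $r'\ge r/20$. If $|x-x'|>3\tau r$, moving from $x'$ a distance $3\tau r$ towards $x$ increases $|u|$ by at least $\tau r$. This contradicts the first inequality of \eqref{peak} at $x'$. So $|x-x'|\le3\tau r$, and the same inequality gives $r=r'$. Now use the maximality of the family.

(b) Let $r>0$ with $\rho_j\le r\le r_j/8$, and let $A$ be the annulus $r<|z-x_j|<2r$. By the Poincar\'e and Sobolev inequalities there is an affine function $\ell$ with $\big||u|-\ell\big|\lesssim r\|H\|_{L^2(A)}$ on $\overline A$. The means of $\ell$ over the two boundary circles agree. By \eqref{core}, those of $|u|$ differ by at least $(1-300\tau)r$. Hence $\mu(A)\gtrsim1$. Summing over dyadic annuli shows that $\rho_j>0$ and
\[
1\le\log(r_j/\rho_j)\lesssim\mu(V_j).
\]

Since $\log\rho_j\le\rho_j$, it remains to prove $\rho_j\lesssim\mu(V_j)$. If this fails, there is a sequence of domains, functions and peaks along which $\mu(V_j)/\rho_j\to0$. Then $\rho_j\to\infty$. Apply Theorem \ref{T2} on $B_2(0)$, with $\ep_n=1/\rho_j$, to
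\[
w_n(z)=\big(|u(x_j+\rho_jz)|-r_j\big)/\rho_j .
\]
The limit has a maximum at $0$, so it is $-|z|$. For large $n$ we thus have $|w_n+|z||\le50\tau$ on $\overline{B_1(0)}$. Then \eqref{core} holds with $\rho=\rho_j/2$, a contradiction.
\end{proof}

Define
\[
t(z)=\min\Big\{d(z),\ \min_{j\in\PP}\max\{\rho_j,|z-x_j|\}\Big\},\qquad s=c_0t .
\]
The function $t$ is $1$-Lipschitz, and
\begin{equation}\label{tb}
t(z)=\max\{\rho_j,|z-x_j|\}\ \text{ in }V_j,\qquad d/9\le t\le d\ \text{ outside }V .
\end{equation}
The first statement follows from \eqref{peak} and \eqref{sep}. The second holds because $d(z)\le2r_j+|z-x_j|\le9|z-x_j|$ outside $V_j$.

Call $x$ \emph{flat}, with direction $\xi$, if $s(x)>0$ and \eqref{flat} holds with $r=s(x)$. Given $\delta\in(0,1)$, put
\[
W(x)=B_{(1-\delta)d(x)}(x),\qquad\GG=\{x:d(x)>1/\delta,\ \mu(W(x))<\delta d(x)\}.
\]
The set $\GG$ is open.

\begin{lemma}\label{L4}
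{\rm(a)} Every $x\in V_j\setminus B_{\rho_j}(x_j)$ is flat with direction $-\sigma_j\omega_j(x)$.

{\rm(b)} There is an absolute $\delta\in(0,c_0)$ such that $d/2\le|u|\le2d$ on $\GG$ and every point of $\GG\setminus V$ is flat.
\end{lemma}

\begin{proof}
We use an elementary fact. If $w$ is $1$-Lipschitz, $\xi\in S^1$ and $w(x\pm\rho\xi)=w(x)\pm\rho$, then
\begin{equation}\label{tay}
|w(x+h)-w(x)-\xi\cdot h|\le|h|^2/(2\rho).
\end{equation}
To see this, compare $w(x+h)$ with $w(x\mp\rho\xi)$ and use $|h\pm\rho\xi|\le\rho\pm\xi\cdot h+|h|^2/(2\rho)$.

(a) Here $t=t(x)=|x-x_j|$. By \eqref{core}, and by \eqref{tay} applied to the cone, the left side of \eqref{flat} is at most $300\tau t+8s^2/t=308c_0s\le\tau_0s$.

(b) Suppose the claim fails for a sequence $\delta_n\to0$, at points $x$ and for functions $u$ depending on $n$. Put $w_n(z)=|u(x+d(x)z)|/d(x)$ and rotate so that $w_n(e_1)=0$. Theorem \ref{T2} applies on $B_1(0)$ with $\ep_n=1/d(x)$. By \eqref{Gb},
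\[
w_n(z)\lesssim|z-e_1|\,G(x+d(x)z),
\]
and $g(x+d(x)\,\cdot)\to0$ in $L^1_{loc}(B_1(0))$. So no constants need be added, and the limit satisfies $0\le w\lesssim|z-e_1|$. Since $w$ is $1$-Lipschitz, $w(0)\le1$.

If $\na w$ is locally Lipschitz, following the gradient line down from $0$ gives $w(0)\ge1$. Otherwise $w=\pm(|e_1-y|-|z-y|)$ with $|y|<1$. Then $w\ge0$ forces the plus sign and $|e_1-y|=1+|y|$. In both cases $w(0)=1$, so $d(x)/2\le|u(x)|\le2d(x)$ for large $n$.

Suppose $w$ is a cone with $|y|<\frac1{100}$. Let $y_n$ maximise $w_n$ on $\overline{B_{0.95}(0)}$. Then $y_n\to y$ and $w_n(y_n)\to|e_1-y|$. By uniform convergence, $x'=x+d(x)y_n$ is a peak for large $n$, and $|x-x'|\le|u(x')|/50$. Lemma \ref{L3}(a) gives $x\in V$.

In the remaining cases \eqref{tay} gives $|w(z)-1-\xi\cdot z|\le50|z|^2$ for some $\xi\in S^1$. If $x\notin V$, then $\lambda=s(x)/d(x)\in[c_0/9,c_0]$. So on $B_{4\lambda}(0)$, for large $n$,
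\[
|w_n(z)-w_n(0)-\xi\cdot z|\le800c_0\lambda+o(1)\le\tau_0\lambda .
\]
Thus $x$ is flat. In every case the claim holds for large $n$, a contradiction.
\end{proof}

From now on $\delta$ is fixed. On $\Omega$ define
\begin{gather*}
v(z)=\int m(z+s(z)y)\psi(y)\,dy,\\
Z=\big\{|m-v|\ge\tfrac14\big\}\cup\big\{\big||v|-1\big|\ge\tfrac14\big\},\qquad\nu=\Big(g+\frac{\one_Z}{1+t}\Big)dz .
\end{gather*}
For $|y|<1$ the map $z\mapsto z+s(z)y$ is a bi-Lipschitz homeomorphism of $\R^2$ that fixes every point outside $\Omega$. Hence $v\in W^{1,2}(\Omega)$, and $v$ has the same trace as $m$ when $\Omega$ is Lipschitz. Where $s>0$, the field $v$ is locally Lipschitz. Almost everywhere,
\begin{equation}\label{vb}
|\na v|\lesssim g^{1/2},\qquad|v-m|\lesssim t\,g^{1/2},\qquad t|\na v|\lesssim G .
\end{equation}
The first two are the standard bounds by $MH$. The third follows by differentiating the kernel and using \eqref{Gb}. Therefore $|\na v|\lesssim G^2/(1+t)$, and
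\begin{equation}\label{err}
\one_Z\Big(G|\na v|+tG|\na v|^2+\frac{|m|}{1+t}\Big)\lesssim\one_Z\frac{G^4}{1+t}\lesssim g+\frac{\one_Z}{1+t}.
\end{equation}
If $x$ is flat with direction $\xi$, an integration by parts in the definition of $v$ gives
\begin{equation}\label{vflat}
|v-\xi|\le2\tau_0\|\na\psi\|_{L^1}\le\tfrac1{100}\quad\text{on }B_{s(x)}(x).
\end{equation}

\begin{lemma}\label{L5}
$\nu(\Omega)\lesssim E$.
\end{lemma}

\begin{proof}
We must bound $\int_Z(1+t)^{-1}$. On $Z$ either $||m|-1|\ge\frac18$ or $|v-m|\ge\frac18$. By \eqref{vb}, $g\gtrsim1$ a.e.\ on $Z\cap\{t\le1/\delta\}$, so this set contributes $\lesssim E$. The discs $B_{\rho_j}(x_j)$ contribute at most $\pi\sum\rho_j\lesssim E$, by Lemma \ref{L3}(b).

Cover $\{t>1/\delta\}\setminus\bigcup B_{\rho_j}(x_j)$ by discs $B_{s_k}(z_k)$ centred in that set, with $s_k=s(z_k)\ge1$ and with the discs $B_{s_k/5}(z_k)$ disjoint.

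If $z_k$ is flat with direction $\xi$, put $W_k=B_{4s_k}(z_k)$. By \eqref{vflat}, $|m-\xi|>\frac18$ on $Z\cap B_{s_k}(z_k)$, and Lemma \ref{L2} gives
\begin{equation}\label{Wk}
\int_{Z\cap B_{s_k}(z_k)}\frac{dz}{1+t}\lesssim\mu(W_k).
\end{equation}
If $z_k$ is not flat, put $W_k=W(z_k)$. By Lemma \ref{L4}, $z_k\notin V\cup\GG$. So $s_k\sim d(z_k)\le\mu(W_k)/\delta$, and \eqref{Wk} holds again.

If $z\in W_k$, then $|z-z_k|\lesssim s_k$. Moreover $s_k\sim s(z)$ in the first case and $s_k\sim d(z)$ in the second. As the discs $B_{s_k/5}(z_k)$ are disjoint, the $W_k$ have bounded overlap. Summing \eqref{Wk} finishes the proof.
\end{proof}

\begin{lemma}\label{L6}
{\rm(a)} Let $a\ge0$ and $T>0$. Let $A$ be a union of components of $\{|u|>a\}$ that contains each $V_j$ it meets. Suppose that $1+d\le5T$ on $L=A\cap\{|u|<a+T\}$. Put $\zeta(h)=\min\{1,(h-a)/T\}$ and $F(h)=\int_a^h\zeta$. Then
\[
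\frac1T\int_L|m|\,dz\le2\pi\sum_{x_j\in A}F(r_j)+C\nu(A).
\]
{\rm(b)} If $\Omega$ is Lipschitz and $u\in\Lambda(\Omega)$, then $\big|H^1(\partial\Omega)-2\pi\sum_{j\in\PP}\sigma_jr_j\big|\lesssim E$.
\end{lemma}

\begin{proof}
Fix a smooth $2\pi$-periodic $f$ with $f(\theta)=\theta$ for $|\theta|\le\frac\pi2$. Fix a smooth $\chi_0$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. With $\alpha$ the argument of $v$, define
\[
X=\chi_0(|v|)\,\Phi_{f(\cdot-\alpha)}(m),\qquad Y=\chi_0(|v|)\na\alpha,\qquad J=\frac{\chi_0'(|v|)}{|v|}\det\na v ,
\]
where $\na\alpha=(v_1\na v_2-v_2\na v_1)/|v|^2$.

\step1 We show that
\begin{equation}\label{divX}
|\dv X-Y\cdot m^\perp|\lesssim g+\frac{\one_Z}{1+t},\qquad\big|X\cdot m-|m|\big|\lesssim\one_Z|m| .
\end{equation}
The field $X$ is a smooth bounded function of $(v,m)$ with bounded derivatives, so $X\in W^{1,2}\cap L^\infty(\Omega)$. In the chain rule for $\dv X$, the terms containing $\na m$ sum to $O(g)$ by Lemma \ref{L1}.

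Outside $Z$ we have $\frac12<|m|<\frac32$, and the angle $\theta-\alpha$ from $v$ to $m$ lies in $(-\frac\pi2,\frac\pi2)$. For such pairs $(v,m)$,
\[
X=\frac m{|m|}-(\theta-\alpha)m^\perp .
\]
So outside $Z$ we have $X\cdot m=|m|$, and the terms containing $\na v$ sum to exactly $\na\alpha\cdot m^\perp=Y\cdot m^\perp$. On $Z$, both these terms and $Y\cdot m^\perp$ are $O(G|\na v|)$. Now \eqref{err} gives \eqref{divX}.

\step2 Let $\varphi=\one_AF(|u|)$ in case (a). In case (b) let $\varphi=u$ and $A=\Omega$. We show that
\begin{equation}\label{jac}
-\int_\Omega Y\cdot(\na\varphi)^\perp=\int_\Omega\varphi J=2\pi\sum_{j\in\PP}\varphi(x_j)+O(\nu(A)).
\end{equation}
Approximating $v$ by smooth maps gives $\partial_1Y_2-\partial_2Y_1=J$ in distributions. Since $Y\in L^2$, $J\in L^1$ and $\varphi\in W_0^{1,2}\cap L^\infty$, the first equality follows.

Note that $|J|\lesssim\one_Z|\na v|^2$. By Lemma \ref{L4}(a) and \eqref{vflat}, $|v+\sigma_j\omega_j|\le\frac1{100}$ on $V_j\setminus B_{\rho_j}(x_j)$. So $J=0$ there, and $v$ has degree one on $\partial B_{\rho_j}(x_j)$. Hence
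\[
\int_{B_{\rho_j}(x_j)}J\,dz=\int_{\R^2}\frac{\chi_0'(|p|)}{|p|}\,dp=2\pi .
\]
On $B_{\rho_j}(x_j)$, \eqref{core} gives $|\varphi-\varphi(x_j)|\le2\rho_j=2t$. Outside $V$, \eqref{Gb} and \eqref{tb} give $|\varphi|\le|u|\lesssim tG$. Finally $\varphi=0$ outside $A$. So the error in \eqref{jac} is $\lesssim\int_{A\cap Z}tG|\na v|^2\lesssim\nu(A)$.

\step3 In case (a), test $\dv X$ with $\one_A\sgn(u)\zeta(|u|)$. The gradient of this function is $T^{-1}\one_Lm$, and its product with $m$ is $\na\varphi$. By \eqref{divX} and \eqref{jac},
\[
\frac1T\int_LX\cdot m=2\pi\sum_{x_j\in A}F(r_j)+O(\nu(A)).
\]
Since $1+t\le5T$ on $L$, \eqref{divX} and \eqref{err} allow us to replace $X\cdot m$ by $|m|$.

In case (b), $v$ and $m$ both have trace $\eta$, and therefore so does $X$. Thus $H^1(\partial\Omega)=-\int_\Omega\dv X$, and we conclude by \eqref{divX}, \eqref{jac} and Lemma \ref{L5}.
\end{proof}

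For $0<a<r_j$ let $A_j(a)$ be the component of $\{|u|>a\}$ containing $x_j$. By \eqref{peak},
\begin{equation}\label{top}
V_j\subset A_j(r_j/5)\subset B_{0.85r_j}(x_j).
\end{equation}
Let $\KK=\{j\in\PP:A_j(r_j/5)\subset\GG\}$. For $j\in\KK$ put $a_j=\inf\{a>0:A_j(a)\subset\GG\}$, and for $j\in\PP\setminus\KK$ put $a_j=r_j/5$. Write $A_j=A_j(a_j)$.

On $\GG$ we have $|u|\ge\frac1{2\delta}$, while $|u|=a$ on $\partial A_j(a)$. So $1\le a_j\le r_j/5$ for $j\in\KK$. For such $j$ we also have $A_j=\bigcup_{a>a_j}A_j(a)\subset\GG$.

\begin{lemma}\label{L7}
The sets $A_j$, $j\in\PP$, are pairwise disjoint, and $\sum_{j\in\PP}a_j\lesssim E$. For $j\in\KK$ the following hold.
\begin{enumerate}
\item[(i)] $A_j\subset B_{Cr_j}(x_j)$.
\item[(ii)] If $x\in A_j\setminus V_j$, then $A_j\cap B_{|u(x)|/4}(x)$ contains a disc of radius $\gtrsim|u(x)|$ on which $|u|>|u(x)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
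Let $x\in\GG\setminus V$. By Lemma \ref{L4} and \eqref{tb}, $x$ is flat and $c_0|u(x)|/18\le s(x)\le2c_0|u(x)|$. Let $\widehat B(x)\subset B_{2s(x)}(x)$ be the disc of radius $s(x)/4$ centred at $x+\sgn(u(x))s(x)v(x)$. By \eqref{flat} and \eqref{vflat},
\begin{equation}\label{push}
\begin{aligned}
|u|&\ge|u(x)|+\tfrac12s(x)\ge\big(1+\tfrac{c_0}{36}\big)|u(x)|&&\text{on }\widehat B(x),\\
|u|&\ge|u(x)|-3s(x)\ge(1-6c_0)|u(x)|&&\text{on }B_{2s(x)}(x).
\end{aligned}
\end{equation}
Write $a^+=(1+\frac{c_0}{36})a$.

\step1 Let $0<a\le r_j/5$, and let $U\subset\GG\cap\{|u|>a\}$ be open and connected with $x_j\in U$. We show that $|u|>3a$ on $U\cap V$, and that
\begin{equation}\label{up}
U\cap\{|u|>2a\}\subset A_j(a^+),\qquad\widehat B(x)\subset A_j(a^+)\ \text{ for }x\in U\setminus V .
\end{equation}

Suppose $U$ meets $V_l$. If $l\ne j$, then by \eqref{sep} $U$ crosses $\partial B_{0.9r_l}(x_l)$, where $|u|<r_l/5$. So $r_l\ge5a$, and this also holds for $l=j$. Hence $|u|\ge0.74r_l>3a$ on $V_l$.

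Define a continuous map on $U$ by
\[
\Theta(x)=x+\sigma_j\min\big\{1,(3-|u(x)|/a)_+\big\}\,s(x)v(x).
\]
It fixes the points with $|u|\ge3a$, and in particular those of $U\cap V$. If $|u(x)|\le2a$, then $\Theta(x)$ is the centre of $\widehat B(x)$, and $|u|>a^+$ on that disc. If $|u(x)|>2a$ and $x\notin V$, then $|u|>a^+$ on $B_{2s(x)}(x)$, which contains $x$, $\Theta(x)$ and $\widehat B(x)$. Thus $\Theta(U)$ is a connected subset of $\{|u|>a^+\}$ containing $x_j$. It therefore lies in $A_j(a^+)$, and \eqref{up} follows.

\step2 We prove disjointness, (i) and (ii). Let $j\in\KK$. Apply Step 1 to $U=A_j(a)$ for $a=a_j,\,a_j^+,\,(a_j^+)^+,\dots$, as long as $a\le r_j/5$. Each map $\Theta$ fixes the points $x_l$ in its domain and moves every point by at most $a$. The composition of these maps sends $A_j$ into $A_j(r_j/5)$. Summing a geometric series gives (i). By \eqref{top} and \eqref{sep}, $A_j$ contains no $x_l$ with $l\ne j$. For $j\notin\KK$ the same is immediate from \eqref{top}.

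Two components of superlevel sets of $|u|$ are nested or disjoint, so the $A_j$ are disjoint. In particular $A_j\cap V=V_j$. Now (ii) follows from \eqref{push} and \eqref{up} with $U=A_j$.

\step3 We show that for each $j\in\PP$ there is $y_j\notin\GG$ such that $d(y_j)\sim a_j$ and $A_j\cap B_{Ca_j}(y_j)$ contains a disc of radius $\gtrsim a_j$.

If $j\notin\KK$, take any $y_j\in A_j\setminus\GG$ and the disc $V_j$. By \eqref{top}, $r_j/20\le d(y_j)\le3r_j$.

If $j\in\KK$, define $a$ by $a^+=a_j$. Let $U$ be the component of $A_j(a)\cap\GG$ containing $x_j$. Since $A_j(a)$ is connected and is not contained in $\GG$, there is $y_j\in\partial U\cap A_j(a)$, and $y_j\notin\GG$. If $|u(y_j)|>2a$, then \eqref{up} gives $y_j\in\overline{A_j}$. As $|u(y_j)|>a_j$, this means $y_j\in A_j\subset\GG$, which is false. So $a<|u(y_j)|\le2a$. A point $x\in U$ close to $y_j$ then lies outside $V$ and has $d(x)\sim a_j$. The required disc is $\widehat B(x)$.

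\step4 The indices with $d(y_j)\le1/\delta$ contribute $\lesssim\#\PP\lesssim E$ to $\sum a_j$. For the others, $a_j\lesssim\mu(W(y_j))$. If $z\in W(y_j)$, then $d(z)\sim a_j$, so $A_j\cap B_{Cd(z)}(z)$ has area $\gtrsim d(z)^2$. As the $A_j$ are disjoint, the discs $W(y_j)$ have bounded overlap. Hence $\sum a_j\lesssim E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} completed]
The points of the theorem are the $x_j$ with $j\in\KK$. By Lemma \ref{L7},
\begin{equation}\label{lost}
\sum_{j\in\PP\setminus\KK}r_j\lesssim E .
\end{equation}
So \eqref{main3} follows from Lemma \ref{L6}(b). For $j\in\KK$ put $E_j=\nu(A_j)+a_j$. Lemmas \ref{L5} and \ref{L7} give $\sum E_j\lesssim E$, and Lemma \ref{L3}(b) gives $1+\log r_j\lesssim E_j$.

\step1 We choose $D_j$. Apply Lemma \ref{L6}(a) with $A=A_j$ and $a=T=a_j$. This is allowed because $a_j\ge1$ and $d\le2|u|$ on $A_j$. By the coarea formula,
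\[
\frac1{a_j}\int_{a_j}^{2a_j}\Per\big(A_j\cap\{|u|>b\}\big)\,db\le2\pi r_j+CE_j .
\]
So for some $b_j\in(a_j,2a_j)$ the set $D_j=A_j\cap\{|u|>b_j\}$ satisfies
\begin{equation}\label{per}
\int_{D_j}\frac{dz}{|z-x_j|}=\int_{D_j}\dv\omega_j\le\Per(D_j)\le2\pi r_j+CE_j .
\end{equation}
By \eqref{peak} and Lemma \ref{L7}(i), $B_{0.55r_j}(x_j)\subset D_j\subset B_{Cr_j}(x_j)$.

\step2 We prove \eqref{main1}. First,
\[
Q_j:=\int_{D_j}\frac{\big|1-|m|^2\big|}{|z-x_j|}\,dz\lesssim E_j .
\]
Indeed, outside $B=B_{1/2}(x_j)$ the integrand is at most $g+|z-x_j|^{-2}$, whose integral is $\lesssim\mu(A_j)+1+\log r_j$. By the H\"older and Sobolev inequalities, the integral over $B$ is $\lesssim1+\|m\|_{L^8(B)}^2\lesssim1+\mu(B)$.

The function $(|u|-b_j)\one_{D_j}$ is absolutely continuous on almost every ray from $x_j$. Let $\ell(\xi)$ be the distance at which the ray with direction $\xi$ first leaves $D_j$. Then
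\[
r_j-b_j\le\int_0^{\ell(\xi)}|m(x_j+h\xi)|\,dh\le\ell(\xi)+\int_0^{\ell(\xi)}\big|1-|m(x_j+h\xi)|^2\big|\,dh .
\]
Integrating over $\xi\in S^1$,
\[
\int_{B_j\setminus D_j}\frac{dz}{|z-x_j|}\le\int_{S^1}(r_j-\ell)_+\le2\pi b_j+Q_j\lesssim E_j .
\]
Since $\int_{B_j}|z-x_j|^{-1}dz=2\pi r_j$, this and \eqref{per} give
\[
\big|\Per(D_j)-2\pi r_j\big|+\int_{D_j\triangle B_j}\frac{dz}{|z-x_j|}\lesssim E_j .
\]
In particular $|D_j\triangle B_j|\lesssim r_jE_j$.

Integration along whole rays gives $\int_{D_j}\sigma_jm\cdot\omega_j\,|z-x_j|^{-1}dz=-2\pi(r_j-b_j)$. Therefore
\[
\int_{D_j}\frac{|m+\sigma_j\omega_j|^2}{|z-x_j|}\,dz\le Q_j+2\int_{D_j}\frac{dz}{|z-x_j|}-4\pi(r_j-b_j)\lesssim E_j .
\]
Summing over $j\in\KK$ proves \eqref{main1}.

\step3 We prove \eqref{main2}. Put $T=C_1(1+R)$, where $C_1\ge2$ is so large that \eqref{Gb} forces $g\ge1$ on $\{|u|\ge T\}$. This set then has measure $\lesssim E$. Apply Lemma \ref{L6}(a) with $a=0$ and $A=\{u\ne0\}$. Here $F(r_j)=r_j^2/(2T)$, and $m=0$ a.e.\ on $\{u=0\}$. We obtain
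\[
|\Omega|\le\int_{\{|u|<T\}}|m|+\int_\Omega\big|1-|m|\big|+CE\le\pi\sum_{j\in\PP}r_j^2+CTE+(2E|\Omega|)^{1/2}.
\]
As $r_j\le T$ and $\#\PP\lesssim E$, it follows that $|\Omega|\lesssim T^2E$. So the last term is $\lesssim TE$. Finally, \eqref{main1}, \eqref{lost} and $r_j\le2R$ give
\[
\pi\sum_{j\in\PP}r_j^2\le\sum_{j\in\KK}|D_j|+CRE .
\]
Hence $|\Omega|\le\sum_{j\in\KK}|D_j|+CTE$, which is \eqref{main2}.
\end{proof}

\section{Proof of Corollary \ref{C1}}\label{S4}

We keep the notation of Section \ref{S3}. Constants may now depend on $\kappa$. Define $h=|m+\sigma_l\omega_l|^2=\big|\na|u|+\omega_l\big|^2$ on each $D_l$, $h=1$ on the rest of $\Omega$, and $h=0$ outside $\Omega$. By Theorem \ref{T1}, $\int h\lesssim(1+R)E$.

If $\KK=\emptyset$, then $|\Omega|\lesssim(1+R)E$. Since $|m+\omega_x|^2\lesssim1+g$, any disc contained in $\Omega$ will do. Otherwise label the peaks so that $1\in\KK$ and $r_1=\max_\KK r_j$.

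We note that
\begin{equation}\label{cork}
\text{for }z\in D_l,\text{ the set }D_l\cap B_{|u(z)|/4}(z)\text{ contains a disc of radius}\gtrsim|u(z)| .
\end{equation}
For $z\notin V_l$ this follows from Lemma \ref{L7}(ii). For $z\in V_l$ we have $B_{|u(z)|/4}(z)\subset B_{r_l/2}(x_l)\subset D_l$.

\begin{lemma}\label{L8}
For $j\in\KK\setminus\{1\}$ we have $r_j^2\lesssim\int_{B_{2r_j}(x_j)}(h+r_jg)\,dz$.
\end{lemma}

\begin{proof}
The discs $B_{0.55r_j}(x_j)$ and $B_{0.55r_1}(x_1)$ are disjoint, so $|x_1-x_j|>r_j$. Both points are at distance at least $0.9r_j$ from $\partial\Omega$. By $\kappa$-connectedness there is $y\in\partial B_j$ with $B_{0.9\kappa r_j}(y)\subset\Omega$. Rotate so that $y=x_j+r_je_1$.

Suppose the lemma fails. Then along some sequence of domains, functions and indices,
\[
r_j^{-2}\int_{B_{2r_j}(x_j)}(h+r_jg)\to0 .
\]
By Lemma \ref{L3}(b), $r_j\to\infty$. Rescale all sets and functions so that $B_j$ becomes $B_1(0)$, and put $w_n(z)=\sigma_ju(x_j+r_jz)/r_j$. Then $h\to0$ in $L^1(B_2(0))$. Also $w_n(0)=1$, and $(|\na w_n|-1)_+\to0$ in $L^4(B_2(0))$. So a subsequence converges uniformly to a $1$-Lipschitz function $w\ge1-|z|$. In particular each compact subset of $B_1(0)$ eventually lies in the rescaled domain.

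The same is then true of the open $\frac\kappa4$-neighbourhood $K$ of the segment $[0,e_1]$, because $\overline K\subset B_1(0)\cup B_{0.9\kappa}(e_1)$. As $w$ has a local maximum at $0$, Theorem \ref{T2} gives $w=1-|z|$ on $K$.

Put $p=(1+\frac\kappa{16})e_1$. Since $h\to0$ in $L^1$, for large $n$ the disc $B_{\kappa/64}(p)$ contains a point $z_n$ of some $D_l$. There $\frac\kappa{32}\le|w_n(z_n)|\le\frac\kappa8$. By \eqref{cork}, $D_l$ contains a disc $B'\subset B_{3\kappa/64}(p)\subset K\setminus\overline{B_1(0)}$ of radius independent of $n$. On $B'$ we have $|w_n|=|z|-1+o(1)$ uniformly.

Let $\phi\ge0$ be a translate of a fixed nonzero bump function, supported in $B'$. Since $\dv\omega_l\ge0$,
\[
-\int\na\phi\cdot\big(\na|w_n|+\omega_l\big)\ge\int|w_n|\Delta\phi=\int\frac\phi{|z|}+o(1).
\]
The right side is bounded away from zero, while the left side is $O\big((\int_{B'}h)^{1/2}\big)=o(1)$. This is a contradiction.
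\end{proof}

\begin{proof}[Proof of Corollary \ref{C1} completed]
From the discs $B_{2r_j}(x_j)$, $j\in\KK\setminus\{1\}$, select a disjoint subfamily whose triples cover all of them. The discs $B_{r_j/2}(x_j)$ are disjoint, so Lemma \ref{L8} gives
\[
\sum_{j\in\KK\setminus\{1\}}|D_j|\lesssim\sum_{j\in\KK\setminus\{1\}}r_j^2\lesssim\sum_{j\text{ selected}}r_j^2\lesssim\int(h+Rg)\lesssim(1+R)E .
\]
With \eqref{main2} this yields $|\Omega\setminus D_1|\lesssim(1+R)E$. Take $x=x_1$, $r=r_1$ and $\sigma=\sigma_1$. The corollary follows from \eqref{main1} and from the bound $|m+\sigma\omega_x|^2\lesssim1+g$ on $\Omega\setminus D_1$.
\end{proof}

\section{Proof of Corollary \ref{C2}}\label{S5}

We return to general $\ep$. Put $E=I_\ep(u)$ and $P=H^1(\partial\Omega)\ge4$. By convexity $RP/2\le|\Omega|\le RP$, and $R\le1$.

\step1 We reduce to small $E$. Let $S=\int_\Omega|\na u|^2$. From $S=-\int u\Delta u$ and Poincar\'e's inequality we get $S\lesssim E/\ep$. The potential term gives $S\lesssim1+(\ep E)^{1/2}$. Together these imply $S\lesssim1+E^{2/3}$. So all the assertions are trivial when $E$ exceeds a fixed positive constant.

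\step2 We have $P=-\int_\Omega\Delta u\le(4|\Omega|E/\ep)^{1/2}$, so $\ep\le RE\le R$. Corollary \ref{C1} with $\kappa=1$ gives
\[
|\Omega\triangle B_r(x)|+\int_\Omega|\na u+\sigma\omega_x|^2\lesssim RE\le|\Omega|E .
\]
For small $E$ it follows that $|\Omega\triangle B_r(x)|\lesssim r^2E$.

Let $0<\lambda\le1$. If $\Omega$ omits a point of $B_{(1-\lambda)r}(x)$, then by convexity it omits a cap of $B_r(x)$ of area $\gtrsim\lambda^{3/2}r^2$. Hence $B_{(1-\lambda_0)r}(x)\subset\Omega$ with $\lambda_0=CE^{2/3}$. Suppose next that $\Omega$ contains a point at distance $(1+\lambda)r$ from $x$, where $\lambda_0\le\lambda\le1$. The convex hull of this point and $B_{(1-\lambda_0)r}(x)$ contains a triangle outside $B_r(x)$ of height $\lambda r$ and base $\gtrsim\lambda^{1/2}r$. So again $\lambda\lesssim E^{2/3}$.

Thus $\partial\Omega$ lies within $CrE^{2/3}$ of $\partial B_r(x)$. As the diameter is $2$, we get $|r-1|\lesssim E^{2/3}$, and so $|\Omega\triangle B_1(x)|\lesssim E^{2/3}$.

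\step3 It remains to show that $\sigma=1$ when $E$ is small. Otherwise there is a sequence with $E\to0$, $x=0$ and $\sigma=-1$. By Step 2 the domains converge to $B_1(0)$ in the Hausdorff distance. Take $f(\theta)=\sin2\theta$ and $\phi(z)=z_1^2-z_2^2$. By Lemma \ref{L1} and the divergence theorem,
\[
-\int_{\partial\Omega}2\phi\,(\eta_1^2-\eta_2^2)\,dH^1=\int_\Omega\na\phi\cdot\Phi_f(\na u)\,dz+O(E).
\]
Normals and length measures converge along a convergent sequence of convex bodies, so the left side tends to $-2\int_0^{2\pi}\cos^22\theta\,d\theta=-2\pi$. In polar coordinates, the right side tends to
\[
\int_{B_1(0)}\na\phi\cdot\Phi_f(\omega_0)\,dz=\int_{B_1(0)}2|z|\big(2\cos^22\theta+\sin^22\theta\big)\,dz=2\pi .
\]
This contradiction completes the proof. \qed

\section{Proof of Proposition \ref{P1}}\label{S6}

(a) The domain is a disc with one rounded corner; compare the examples in \cite{LM}. Let $p=(\frac1{2\cos\vartheta},0)$ and
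\[
w(z)=\begin{cases}1-|z|&\text{if }|\arg z|\ge\vartheta,\\ \frac12-|z-p|&\text{if }|\arg(z-p)|\le\vartheta,\\ 1-z_1\cos\vartheta-|z_2|\sin\vartheta&\text{otherwise.}\end{cases}
\]
The function $w$ is concave and $|\na w|=1$. Its gradient jumps by $2\sin\vartheta$ across the segment $[0,p]$. Off that segment $w$ is $C^1$ and $|\na^2w|\le1/\dist(z,\{0,p\})$. So $\Omega=\{w>0\}$ is a convex $C^{1,1}$ domain.

Put $\lambda=\ep/\vartheta$ and let $w_\lambda$ be the mollification of $w$ at scale $\lambda$. Define $u=w+\phi\,(w_\lambda-w)$, where $\phi\in C_c^\infty(B_{0.9}(0))$ equals $1$ on $B_{0.7}(0)$. Then $u\in\Lambda(\Omega)$. The oscillation $k(z)$ of $\na w$ on $B_\lambda(z)$ satisfies
\[
k(z)\lesssim\vartheta\,\one_{\{\dist(z,[0,p])<\lambda\}}+\min\{1,\lambda/\dist(z,\{0,p\})\}.
\]
Since $1-|\na w_\lambda|^2$ is the variance of $\na w$ with respect to the kernel, it lies in $[0,k^2]$. Also $|\na^2w_\lambda|\lesssim k/\lambda$. Outside $B_{0.7}(0)$ we have $|\na u-\na w|\lesssim\lambda$ and $|\na^2u|\lesssim1$. Therefore
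\[
I_\ep(u)\lesssim\lambda\Big(\frac{\vartheta^4}\ep+\frac{\ep\vartheta^2}{\lambda^2}\Big)+\frac{\lambda^2}\ep+\ep\log\frac1\lambda=2\vartheta^3+o(1)\quad\text{as }\ep\to0 .
\]
Moreover $\na u\to\na w$ in $L^2(\Omega)$.

Let $n=(\cos\vartheta,\sin\vartheta)$. On the rectangle
\[
\{an+bn^\perp:\tfrac12<a<1,\ -\tfrac12\tan\vartheta<b<0\}\subset\Omega
\]
we have $\na w=-n$. So for $x\in\Omega$, on this rectangle $|\na w\pm\omega_x|\ge\frac13|(z-x)\cdot n^\perp|$. This gives $\int_\Omega|\na w\pm\omega_x|^2\gtrsim\vartheta^3$, and the same bound for $u$ once $\ep$ is small.

One side of the rectangle is a segment of $\partial\Omega$ of length $\sim\vartheta$. Suppose $|\Omega\triangle B_r(x)|$ is small. Then $B_r(x)$ is close to $B_1(0)$, and over this segment its boundary is the graph of a function with second derivative at most $-\frac12$. Such a function has $L^1$ norm $\gtrsim\vartheta^3$. Hence $|\Omega\triangle B_r(x)|\gtrsim\vartheta^3$ for every disc.

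Finally $|\Omega|=\pi+O(\vartheta^3)$, while the diameter of $\Omega$ is at least $\frac32+\frac1{2\cos\vartheta}\ge2+\frac{\vartheta^2}4$. Rescale $\Omega$, $u$ and $\ep$ so that the diameter is $2$. The previous estimates are preserved, and now $|\Omega|\le\pi-c\vartheta^2$. So $|\Omega\triangle B_1(x)|\ge c\vartheta^2$.

(b) Write $B_j=B_{r_j}(x_j)$ and pick $p_j\in\partial B_j$. Join the $p_j$ by arcs that otherwise avoid the closed discs. Thicken these arcs to a connected open set $U$ with $|U|\le\ep^2$ and $\overline U\cap\overline{B_j}\subset B_{\ep/2}(p_j)$. Put $\Omega_\ep=U\cup\bigcup B_j$.

On $B_j$ let $u_\ep$ be the cone $\sigma_j(r_j-|z-x_j|)$, smoothed in $B_\ep(x_j)$ and multiplied by a cutoff that vanishes on $B_\ep(p_j)$ and equals $1$ outside $B_{2\ep}(p_j)$. Put $u_\ep=0$ elsewhere. In the modified discs $|\na u_\ep|\lesssim1$ and $|\na^2u_\ep|\lesssim1/\ep$. So each of them, and also $U$, contributes $O(\ep)$ to the energy. The rest of $B_j$ contributes at most $\pi\ep\log(r_j/\ep)$. \qed

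\end{document}
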